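\documentclass{appolb}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\vp}{\varphi}

\begin{document}
\eqsec
\title{Exact weak complementarity from discrete symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weak complementarity is the estimate that the solar angle differs from $\pi/4$ by a term of order $\sqrt{m_\mu/m_\tau}$. I construct a supersymmetric model, based on $S_4$ and CP, in which the estimate becomes the equality $\sin\theta_{13}+\cos\theta_{13}\sin(\pi/4-\theta_{12})=\sqrt{2m_\mu/m_\tau}$, valid at tree level for heavy messengers and to all orders in $m_\mu/m_\tau$. The same mass ratio fixes the whole mixing matrix: $\sin^2\theta_{12}=0.307$, $\sin^2\theta_{13}=0.0220$, $\sin^2\theta_{23}=0.489$ and $\delta=\pi$. In the global fit of December 2026 the atmospheric angle is inside its $2\sigma$ range and the other three values are inside their $1\sigma$ ranges. The twelve lepton observables depend on five real parameters, all determined by masses. The neutrino spectrum is normally ordered, with a lightest mass of $8$ meV.
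\end{abstract}

\section{Introduction}

Lepton mixing is now measured well enough to test relations at the per cent level. A global fit including 207 days of JUNO data \cite{Data} favours the normal ordering and gives
\beq
\sin^2\theta_{12}=0.3033^{+0.0057}_{-0.0056},\quad
\sin^2\theta_{13}=0.02212^{+0.00054}_{-0.00055},\quad
\frac{\delta}{\pi}=1.08^{+0.12}_{-0.11}.
\label{data}
\eeq
The atmospheric angle is close to maximal, and its octant is undecided. Models with discrete symmetries usually approach these numbers from one of two patterns.

\subsection{The tri-bimaximal pattern}

The tri-bimaximal matrix \cite{TB} is excluded by the reactor angle, but one of its columns could survive. Keeping the first column (TM$_1$) gives $\sin^2\theta_{12}\simeq0.318$, and keeping the second gives $0.341$ \cite{KK}. The first value is outside the $2\sigma$ range of ref.~\cite{Data} and the second is far outside the $3\sigma$ range.

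This affects some of the most predictive models. The Littlest Seesaw with a fixed phase \cite{LS} and the model with $\sin\theta_{13}=\sin(\pi/12)/\sqrt3$ \cite{pi12} use only the three charged lepton masses and two neutrino parameters, but both are of the TM$_1$ type. Among modular invariant models, the minimal construction of ref.~\cite{DLY} uses six real parameters.

\subsection{The bimaximal pattern}

The bimaximal (BM) pattern \cite{BM} has $\theta_{12}=\theta_{23}=\pi/4$ and $\theta_{13}=0$, so it needs a correction of the size of the Cabibbo angle \cite{QLC}. Altarelli, Feruglio and Merlo obtained such a correction from the charged lepton sector of an $S_4$ model \cite{AFM}. As reviewed in ref.~\cite{Merlo}, at first order one finds
\beq
\sin^2\theta_{12}=\frac12-\frac{a+b}{\sqrt2}\;,\qquad
\sin^2\theta_{23}=\frac12\;,\qquad
\sin\theta_{13}=\frac{a-b}{\sqrt2}\;,
\label{old}
\eeq
where $a$ and $b$ are free and in general complex. The resulting weak complementarity relation, $\pi/4-\theta_{12}=\mathcal O(\sqrt{m_\mu/m_\tau})$, is therefore a statement about orders of magnitude.

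Charged lepton corrections to the BM pattern have been studied extensively \cite{CL}, also after the first JUNO results \cite{CLnew}. A single rotation involving the electron gives
$\sin^2\theta_{12}\geq\frac12-s_{13}\sqrt{1-2s_{13}^2}/c_{13}^2\simeq0.35$, which is excluded. Further rotations can restore the agreement, but they bring free angles and phases.

In this paper I show that the correction can be computed from $r=m_\mu/m_\tau$ alone. Define
\beq
x=\sin\theta_{13},\quad
y=\cos\theta_{13}\sin\left(\frac\pi4-\theta_{12}\right),\quad
z=\cos\theta_{13}\cos\left(\frac\pi4-\theta_{12}\right).
\label{xyz}
\eeq
The model of section 2 gives
\begin{align}
&x+y=\sqrt{2r}\;,\label{R1}\\
&\cos\theta_{23}=\frac{\cos(\pi/4-\theta_{12})}{\sqrt{2(1-r)}}\;,\qquad\delta=\pi\;,\label{R2}\\
&z\,(y-x)=xy+y^2-x^2\;.\label{R3}
\end{align}
Eq.~(\ref{R1}) is the exact form of weak complementarity. With the data (\ref{data}) its left side is $0.347\pm0.006$, and its right side is $0.343$. The three relations together leave no continuous freedom in the mixing. Thus the model has one parameter fewer than that of ref.~\cite{DLY}. It has as many as the TM$_1$ models above, and its solar angle is within $1\sigma$ of the data. To my knowledge eqs.~(\ref{R1})--(\ref{R3}) are new.

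Relations between an angle and the square root of a mass ratio go back to ref.~\cite{GST}. There, a texture zero relates the ratio of two masses to the mixing of the same two families. Here $m_\mu/m_\tau$ fixes the mixing of the \emph{electron}, and the mechanism is different. The charged lepton mass matrix is a product of projectors, so that $r$ is the squared cosine of the angle between two flavon vacuum expectation values (VEVs).

Several other ingredients are known. The neutrino mass matrix is that of ref.~\cite{AFM}. I use driving fields as in ref.~\cite{AF}, orthogonality conditions and real VEVs as in ref.~\cite{AKLS}, and messengers to select one contraction of the flavour indices as in refs.~\cite{FN,UV}.

\section{The model building}

The model is supersymmetric, with flavour group $S_4\times U(1)^6$ and the usual $U(1)_R$. I take $S_4$ to be the rotation group of the cube. The triplet $3$ then consists of the signed permutation matrices of determinant one, $1'$ is the sign of the permutation, and $3'=3\otimes1'$. Two triplets $f,g$ of the same kind combine into
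\beq
\begin{aligned}
1&:\ f\cdot g\;,\qquad\qquad 3:\ f\times g\;,\\
2&:\ (fg)_2=\left((2f_1g_1-f_2g_2-f_3g_3)/\sqrt3,\ f_2g_2-f_3g_3\right),\\
3'&:\ f*g=(f_2g_3+f_3g_2,\ f_3g_1+f_1g_3,\ f_1g_2+f_2g_1)\;.
\end{aligned}
\eeq
For $3\otimes3'$ each result is multiplied by $1'$. All representations are real, and I impose the CP symmetry which makes all couplings real in this basis.

The fields are listed in table~\ref{fields}, where $q_t,q_u,q_v,q_w,q_\vp,q_\nu$ are the unit charges of the six $U(1)$ factors. The Higgs doublets $H_{u,d}$ are neutral under the flavour group and $U(1)_R$. Every flavon has non-negative charges, so holomorphy allows only finitely many flavon monomials in each coupling.

\begin{table}[h!]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
field & $S_4$ & $U(1)^6$ & $U(1)_R$\\
\hline
$f=t,u,v,w,\vp$ & $3$ & $q_f$ & 0\\
$\rho$ & $3$ & $q_\vp+q_w$ & 0\\
$\chi$ & $3'$ & $q_\nu$ & 0\\
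$\xi,\ \tilde\xi$ & $1$ & $q_\nu$ & 0\\
\hline
$L$ & $3$ & $q_\nu/2$ & 1\\
$\nu^c$ & $3$ & $-q_\nu/2$ & 1\\
$E^c$ & $3$ & $-q_\nu/2-p_4$ & 1\\
$e^c$ & $1$ & $-3q_\nu/2-q_\vp$ & 1\\
$F_j$ & $3$ & $q_\nu/2+p_j$ & 1\\
$F_j^c$ & $3$ & $-q_\nu/2-p_j$ & 1\\
$N$ & $1$ & $q_\nu/2+p_4-q_\vp$ & 1\\
\hline
\end{tabular}
\caption{Flavons and matter fields. Here $j=0,\dots,3$ and $(p_0,\dots,p_4)=(0,\ q_\vp,\ 2q_\vp,\ 2q_\vp+q_u,\ 2q_\vp+2q_u)$. The fields $E^c,e^c,F_j^c$ are weak singlets of hypercharge $+1$, and $F_j,N$ are weak singlets of hypercharge $-1$.}
\label{fields}
\end{table}

The group $U(1)^6$ is global. It is softly broken, only by terms linear in the driving fields. These terms respect five sign changes: those of $t$, of $v$, of $w$, of $(\chi,\xi,\tilde\xi)$ together and of $(u,\vp)$ together. The cutoff $\Lambda$ is much larger than all VEVs and messenger masses.

\subsection{The vacuum alignment}

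The driving fields carry a superscript $0$ and have $R$-charge 2. Each has the $S_4$ representation of the flavon monomials that it multiplies in
\begin{align}
W_d={}&T^0\cdot(tt)_2+\sum_{f=u,v,w}\Big[P^0_f\;t\cdot f+\frac{S^0_f}{\Lambda}\,f_1f_2f_3\Big]\nonumber\\
&+\sum_{f=t,u,v,w,\vp}Z^0_f\,(f\cdot f-V_f^2)+Z^0\,(u\cdot\vp-V^2)\nonumber\\
&+R^0\cdot(M_\rho\,\rho-w\times\vp)+\frac{D^0}{\Lambda}\,\rho\cdot(v*\vp)
+X^0\cdot(\chi*\chi+\kappa\,\tilde\xi\chi)\nonumber\\
&+\sum_{k=1,2}Y^0_k\,(\alpha_k\,\chi\cdot\chi+\beta_k\,\xi^2+\gamma_k\,\xi\tilde\xi+\gamma'_k\,\tilde\xi^2-V_k^2)\;,
\label{Wd}
\end{align}
and the opposite $U(1)^6$ charges. In particular $S^0_f$ and $D^0$ transform as $1'$. Overall couplings have been absorbed in the driving fields, and $\tilde\xi$ is defined as the combination of singlets which couples to $X^0\cdot\chi$.

The charges fix the degree of each term in each flavon, with $\rho$ counting as $\vp w$. Each representation occurs at most once in $3\otimes3$, and $1'$ occurs once in $3\otimes3\otimes3$. Hence the only operators in flavons and driving fields missing from eq.~(\ref{Wd}) are $D^0\vp\vp vw/\Lambda^2$. They are suppressed by $M_\rho/\Lambda$ relative to the term shown, and I neglect them until section 2.5. A linear term in $P^0_f$ is forbidden by $t\to-t$.

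I take $V_f^2>0$ and $0<V^2<V_uV_\vp/2$, and solve the $F$-term equations of the driving fields in turn. A hat denotes a unit vector.

The equations of $T^0$ and $Z^0_t$ give $t_1^2=t_2^2=t_3^2=V_t^2/3$. I choose $t\propto(1,-1,-1)$. On the plane $t\cdot f=0$ the product $f_1f_2f_3$ vanishes on three distinct lines, and I place one of $u,v,w$ on each:
\beq
\hat u=\frac{(1,1,0)}{\sqrt2}\;,\qquad
\hat v=\frac{(0,1,-1)}{\sqrt2}\;,\qquad
\hat w=\frac{(1,0,1)}{\sqrt2}\;.
\label{uvw}
\eeq
All these are simple roots of their equations.

Next, $R^0$ gives $\rho=w\times\vp/M_\rho$. Write $\vp=V_\vp\,(x,y,z)$; it will turn out that these are the quantities (\ref{xyz}). The equations of $Z^0_\vp$ and $Z^0$ are
\beq
x^2+y^2+z^2=1\;,\qquad
\frac{x+y}{\sqrt2}=\hat u\cdot\hat\vp=\frac{V^2}{V_uV_\vp}\equiv\sqrt r\;.
\label{defr}
\eeq
For the moment this defines $r$, with $0<r<1/4$. Since $w\times\vp\propto(-y,\,x-z,\,y)$ and $v*\vp\propto(z-y,\,-x,\,x)$, the equation of $D^0$ is
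\beq
-y(z-y)-x(x-z)+xy=0\;,
\eeq
which is eq.~(\ref{R3}). In terms of $s=x+y=\sqrt{2r}$ and $d=y-x$ it reads
\beq
h(d)\equiv d^2+4d\,(z-s)-s^2=0\;,\qquad z=\sqrt{1-r-d^2/2}\;,
\label{h}
\eeq
where I have chosen $z>0$. For $0\leq d\leq s$ one has $z^2\geq1-s^2>s^2$. Therefore
\beq
h(0)<0<h(s)\;,\qquad h'(d)=2d\,(1-d/z)+4(z-s)>0\;.
\eeq
So there is exactly one root in $(0,s)$, it is simple, and it satisfies $0<x<y<z$.

Finally, the equations of $X^0$ are solved by
\beq
\chi=(\chi_1,0,0)\;,\qquad\tilde\xi=0\;.
\label{chi}
\eeq
The equations of $Y^0_k$ are then two linear equations for $\chi_1^2$ and $\xi^2$. On an open set of parameters both solutions are positive, so that $\chi_1$ and $\xi$ are real. This root is also simple. Indeed, the $X^0$ equations linearize to $\kappa\chi_1\delta\tilde\xi=\chi_1\delta\chi_2=\chi_1\delta\chi_3=0$, and the remaining block has determinant $4\chi_1\xi(\alpha_1\beta_2-\alpha_2\beta_1)\neq0$.

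There are 23 equations for 23 flavon components, and their Jacobian is block triangular with invertible blocks. The $F$-terms of the flavons then force all driving fields to vanish. The result is an isolated, real, supersymmetric vacuum in which all these fields are massive. It exists on an open set of parameters, and the flavon directions depend only on $r$. Other, inequivalent, supersymmetric vacua exist. As in ref.~\cite{AFM}, I assume that the desired one is selected.

\subsection{The neutrino sector}

To all orders in the flavons, the charges allow only
\beq
W_\nu=\lambda_\nu H_u\,L\cdot\nu^c+\tfrac12(\lambda_1\xi+\lambda_2\tilde\xi)\,\nu^c\cdot\nu^c+\tfrac12\lambda_3\,\chi\cdot(\nu^c*\nu^c)\;.
\eeq
With $A=\lambda_1\xi$ and $B=\lambda_3\chi_1$, the see-saw gives
\beq
m_\nu=-\lambda_\nu^2\langle H_u\rangle^2
\left(\begin{array}{ccc}A&0&0\\0&A&B\\0&B&A\end{array}\right)^{-1}.
\eeq
This is the matrix of ref.~\cite{AFM} in another basis, with real parameters. Its eigenvectors are
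\beq
n_1=\frac{(0,1,1)}{\sqrt2}\;,\qquad n_2=\frac{(0,-1,1)}{\sqrt2}\;,\qquad n_3=(1,0,0)\;,
\label{nu}
\eeq
with eigenvalues proportional to $1/(A+B)$, $1/(A-B)$ and $1/A$. The state $n_3$ cannot be the lightest, so there is no inverted ordering. For $B/A>2$ one has $m_1<m_2<m_3$, relative signs $(+,-,+)$ of the eigenvalues, and
\beq
\frac1{m_1}-\frac1{m_2}=\frac2{m_3}\;.
\label{masses}
\eeq

\subsection{The charged lepton sector}

A bilinear $F_jF_k^c$ must be accompanied by flavons of total charge $p_k-p_j$, where $E^c$ plays the role of $F_4^c$. This is impossible for $k<j$, and it needs at least two flavons for $k>j+1$. In the same way $N$ couples only to $\vp\cdot E^c$. The only cubic terms with $e^c$ allowed by the charges are $F_1e^c$ times $\chi$, $\xi$ or $\tilde\xi$, and $S_4$ forbids them. The most general renormalizable superpotential is therefore
\begin{align}
W_\ell={}&\lambda_dH_d\,L\cdot F_0^c+\sum_{j=0}^3M_j\,F_j\cdot F_j^c+g_N\,N\,(\vp\cdot E^c)\nonumber\\
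&+g_0\,F_0\cdot(\vp\times F_1^c)+g_1\,F_1\cdot(\vp\times F_2^c)\nonumber\\
&+g_2\,F_2\cdot(u\times F_3^c)+g_3\,F_3\cdot(u\times E^c)\;.
\label{Wl}
\end{align}
Thirteen of the sixteen fields of hypercharge $+1$ become heavy with $F_j$ and $N$. The light ones are $e^c$ and the two solutions of $\partial W_\ell/\partial N=\partial W_\ell/\partial F_j=0$.

Let $c_j=g_jV_\vp/M_j$ for $j=0,1$, let $c_j=g_jV_u/M_j$ for $j=2,3$, and let $c=c_0c_1c_2c_3$. Denote by $\Pi_f=1-\hat f\hat f^T$ the projector orthogonal to $f$, so that applying $\hat f\times$ twice gives $-\Pi_f$. The two solutions have $E^c\perp\vp$ and
\beq
\begin{aligned}
F_3^c&=-c_3\,\hat u\times E^c\;,& F_2^c&=-c_2c_3\,\Pi_uE^c\;,\\
F_1^c&=c_1c_2c_3\,\hat\vp\times\Pi_uE^c\;,\qquad& F_0^c&=c\,\Pi_\vp\Pi_uE^c\;.
\end{aligned}
\label{chain}
\eeq
The Yukawa coupling of the light fields is then
\beq
\lambda_d\,c\;H_d\;L^T\,\Pi_\vp\Pi_u\Pi_\vp\,E^c\;.
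\label{Yuk}
\eeq
This is the central point of the construction: the muon and the tau receive their masses from one operator with one coefficient.

To diagonalize it, introduce the orthonormal basis
\beq
n_e=\hat\vp\;,\qquad
n_\mu=\frac{\hat u-\sqrt r\,\hat\vp}{\sqrt{1-r}}\;,\qquad
n_\tau=\frac{\hat u\times\hat\vp}{\sqrt{1-r}}\;.
\label{ell}
\eeq
The vector $n_\tau$ is orthogonal to $u$ and to $\vp$, so both projectors leave it fixed. Moreover $\hat u\cdot n_\mu=\sqrt{1-r}$ and $\Pi_\vp\hat u=\sqrt{1-r}\,n_\mu$, so that $\Pi_\vp\Pi_un_\mu=n_\mu-(1-r)n_\mu$. Hence
\beq
\Pi_\vp\Pi_u\Pi_\vp=n_\tau n_\tau^T+r\,n_\mu n_\mu^T\;.
\label{spectrum}
\eeq

It remains to normalize the light fields, since kinetic terms can spoil relations of this kind \cite{Kahler}. The doublets $L$ do not mix with the messengers. For the singlets, eq.~(\ref{chain}) gives the metric
\beq
|E^c|^2+c_3^2(1+c_2^2)\,|\Pi_uE^c|^2+c_1^2c_2^2c_3^2(1+c_0^2)\,|\Pi_\vp\Pi_uE^c|^2\;.
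\eeq
By eq.~(\ref{spectrum}) it is diagonal in the basis $n_\mu,n_\tau$, with entries
\beq
K_\mu=1+r\epsilon_1+r^2\epsilon_2\;,\qquad K_\tau=1+\epsilon_1+\epsilon_2\;,
\eeq
where $\epsilon_1=c_3^2(1+c_2^2)$ and $\epsilon_2=c_1^2c_2^2c_3^2(1+c_0^2)$. The left-handed mass eigenstates are thus the vectors (\ref{ell}) for all values of the couplings, and
\beq
\frac{m_\mu}{m_\tau}=r\sqrt{\frac{K_\tau}{K_\mu}}\;,\qquad
0\leq\frac{m_\mu}{r\,m_\tau}-1\leq\frac{\epsilon_1+\epsilon_2}{2}\;.
\label{ratio}
\eeq
I work in the regime where the last messenger is heavy, $|c_3|\ll1$, which also accounts for the small tau Yukawa coupling. Then $r=m_\mu/m_\tau$ up to a relative correction of order $c_3^2$.

The electron mass first arises from
\beq
\frac{e^c}{\Lambda}\,F_0\cdot\left(g_e\,\xi\vp+g_e'\,\vp*\chi\right),
\eeq
which adds a column $k$ to the Yukawa matrix $Y$. It gives $m_e\simeq|k\cdot n_e|\langle H_d\rangle$, and $m_e/m_\tau\sim\xi/(c_1c_2c_3\Lambda)$ is naturally small. This column enters $YY^T$ only as $kk^T$. For generic couplings it therefore rotates the vectors (\ref{ell}) by angles of order $(m_e/m_\mu)^2\simeq2\times10^{-5}$, which I neglect.

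\subsection{The mixing matrix}

Up to Majorana phases, $U_{\alpha i}=n_\alpha\cdot n_i$. From eqs.~(\ref{uvw}), (\ref{nu}) and (\ref{ell}), the first and last rows are
\beq
U_{ei}=\left(\frac{z+y}{\sqrt2},\ \frac{z-y}{\sqrt2},\ x\right),\qquad
U_{\tau i}=\frac{\left(d-z,\ d+z,\ \sqrt2\,z\right)}{2\sqrt{1-r}}\;.
\label{U}
\eeq
Comparing the first row with $(c_{12}c_{13},\,s_{12}c_{13},\,s_{13})$ shows that the components of $\hat\vp$ are the quantities (\ref{xyz}). Eq.~(\ref{defr}) then becomes eq.~(\ref{R1}), and the condition from $D^0$ becomes eq.~(\ref{R3}). The relation $|U_{\tau3}|=c_{23}c_{13}$ gives the first of eqs.~(\ref{R2}).

Since $U$ is real, $\delta$ is $0$ or $\pi$. In the standard parametrization one has the rephasing invariant
\beq
U_{e2}U_{\tau3}U_{e3}^*U_{\tau2}^*=-s_{12}s_{13}c_{13}^2c_{23}\left(c_{12}s_{23}e^{i\delta}+s_{12}c_{23}s_{13}\right),
\eeq
which is negative for $\delta=0$. In eq.~(\ref{U}) all four factors are positive, because $0<x<y<z$. Hence $\delta=\pi$, and the derivation of eqs.~(\ref{R1})--(\ref{R3}) is complete.

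For $r\to0$ one finds $\hat\vp\to(0,0,1)$, and $U$ tends to the BM matrix. Bimaximal mixing is therefore the limit of a massless muon. Writing $x=(a-b)/\sqrt2$ and $y=(a+b)/\sqrt2$ reproduces eq.~(\ref{old}) at first order, but now both parameters are known:
\beq
a=\sqrt{\frac{m_\mu}{m_\tau}}\;,\qquad b=\frac d{\sqrt2}=\frac{1}{2\sqrt2}\,\frac{m_\mu}{m_\tau}+\mathcal O(r^{3/2})\;.
\eeq

\subsection{The corrections}

The relations above hold at tree level, for unbroken supersymmetry and in the limit $c_3\to0$, $M/\Lambda\to0$, where $M$ is the largest of $M_j$ and $M_\rho$. The dependence on $c_3$ is given exactly by eq.~(\ref{ratio}). For the other effects I give only power-counting estimates. As an illustration I take $\Lambda\simeq2\times10^{18}$ GeV, VEVs of order $10^{13}$ GeV, $M\sim10^{14}$ GeV, $c_0=c_1=c_2=1$, $c_3=0.05$ and $\lambda_d=0.5$. These values correspond to low $\tan\beta$ and give the right order of magnitude for $m_e/m_\tau$.

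\begin{itemize}
\item The correction in eq.~(\ref{ratio}) is at most $0.5\%$.
\item The operators $D^0\vp\vp vw/\Lambda^2$, and those which skip a messenger, have relative size $M/\Lambda$. Their effect is enhanced at most by $1/r$, and is of order $10^{-3}$.
\item Flavour-dependent thresholds are of order $\lambda_d^2/16\pi^2\sim10^{-3}$, and similarly for the other couplings. The running below the messenger scale is of order $y_\tau^2\ln(M/M_Z)/16\pi^2\sim10^{-4}$. It is not enhanced, because the eigenvalues of $n_1$ and $n_2$ have opposite signs.
\item The lightest flavon modes have masses of order $V_f^2/\Lambda\sim10^7$--$10^8$ GeV, so soft terms in the TeV range have a negligible effect on the alignment.
\end{itemize}

The expected shifts of the angles are thus about $10^{-3}$ rad. The present errors are $2\times10^{-3}$ rad for $\theta_{13}$ and $6\times10^{-3}$ rad for $\theta_{12}$.

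\section{The phenomenology}

The lepton observables depend on five real combinations of the parameters: $m_\tau$, $m_e$, $r$, $B/A$ and the neutrino mass scale. These are fixed by the three charged lepton masses and the two mass-squared differences.

The ratio of the running masses is $r=0.0588$ \cite{Masses}, so that $s=0.34293$. The root of eq.~(\ref{h}) is $d=0.04607$, as can be checked by substitution in $d=(s^2-d^2)/[4(z-s)]$. This gives
\beq
(x,y,z)=(0.14843,\ 0.19450,\ 0.96961)\;,
\eeq
and the values in table~\ref{results}. An increase of $r$ by $1\%$ raises $\sin^2\theta_{13}$ by $1.7\times10^{-4}$ and lowers $\sin^2\theta_{12}$ by $1.1\times10^{-3}$.

\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & model & ref.~\cite{Data}, $1\sigma$ & ref.~\cite{Data}, $2\sigma$ & NuFIT 6.1 \cite{NuFIT}\\
\hline
$\sin^2\theta_{12}$ & $0.3072$ & $0.3033^{+0.0057}_{-0.0056}$ & $0.292$--$0.315$ & $0.3088^{+0.0067}_{-0.0066}$\\
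$10^2\sin^2\theta_{13}$ & $2.203$ & $2.212^{+0.054}_{-0.055}$ & $2.10$--$2.32$ & $2.248^{+0.055}_{-0.059}$\\
$\sin^2\theta_{23}$ & $0.4893$ & $0.546^{+0.017}_{-0.024}$ & $0.454$--$0.576$ & $0.470^{+0.017}_{-0.014}$\\
$\delta$ & $180^\circ$ & $(194^{+22}_{-20})^\circ$ & $155^\circ$--$278^\circ$ & $(212^{+26}_{-36})^\circ$\\
\hline
\end{tabular}
\caption{The mixing parameters computed from $m_\mu/m_\tau$, compared with the one-parameter ranges of two global fits for the normal ordering. No oscillation parameter enters the second column.}
\label{results}
\end{table}

In both fits $\theta_{12}$, $\theta_{13}$ and $\delta$ agree within $1\sigma$. The two fits prefer opposite octants of $\theta_{23}$. The prediction is inside the $2\sigma$ range of the first and about $1.1\sigma$ from the second.

Eqs.~(\ref{R1}) and (\ref{R2}) follow from the projector structure and the reality of $\vp$. They do not use eq.~(\ref{R3}), which is the only purpose of the flavons $v,w,\rho$. If eq.~(\ref{R3}) is dropped and $\theta_{13}$ is taken from eq.~(\ref{data}), one still obtains $\sin^2\theta_{12}=0.3074\pm0.0017$, $\sin^2\theta_{23}=0.489$ and $\delta=\pi$.

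For $\Delta m^2_{21}=7.42\times10^{-5}$ eV$^2$ and $\Delta m^2_{31}=2.506\times10^{-3}$ eV$^2$ \cite{Data}, eq.~(\ref{masses}) gives $B/A=5.3$ and
\beq
(m_1,m_2,m_3)=(8.05,\ 11.79,\ 50.70)\ \text{meV}\;.
\eeq
The effective mass for $0\nu2\beta$ decay is
\beq
|m_{ee}|=\left|m_1\,\frac{(z+y)^2}{2}-m_2\,\frac{(z-y)^2}{2}+m_3\,x^2\right|=3.0\ \text{meV}\;.
\eeq
The sum of the masses is $70.5$ meV. This is slightly above the $95\%$ limit of $64$ meV from DESI and the CMB in $\Lambda$CDM, and below the limit of $0.16$ eV for evolving dark energy \cite{DESI}. The mixing relations use only the eigenvectors (\ref{nu}), so they would survive a modification of eq.~(\ref{masses}).

The model has a price. Its field content is large, and the vacuum is chosen among degenerate ones. These discrete choices, in particular the operator which gives eq.~(\ref{R3}), were made with the data known, so table~\ref{results} is not an independent test. Moreover CP is conserved in the lepton sector, so that, unlike in ref.~\cite{AFM}, the baryon asymmetry needs another source.

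On the other hand, no continuous parameter is left to follow future data. JUNO expects to measure $\sin^2\theta_{12}$ to $0.5\%$ \cite{JUNO}, which will test eq.~(\ref{R1}) and separate the value $0.307$ from the TM$_1$ value $0.318$. An observation of CP violation in oscillations, of the inverted ordering, or of $\theta_{23}$ in the second octant would rule the model out.

\begin{thebibliography}{99}

\bibitem{Data}
M.~Beccaria, D.~V.~Forero, P.~Mart\'inez-Mirav\'e, C.~A.~Ternes, M.~T\'ortola and J.~W.~F.~Valle, arXiv:2612.18488.

\bibitem{TB}
P.~F.~Harrison, D.~H.~Perkins and W.~G.~Scott, \emph{Phys. Lett. B} \textbf{530}, 167 (2002).

\bibitem{KK}
S.~K.~Kang and R.~Kumar, arXiv:2611.41339.

\bibitem{LS}
S.~F.~King, \emph{JHEP} \textbf{1602}, 085 (2016).

\bibitem{pi12}
R.~Krishnan, arXiv:1912.02451; for an extension with one more parameter see V.~Barger, arXiv:2608.08394.

\bibitem{DLY}
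G.-J.~Ding, X.-G.~Liu and C.-Y.~Yao, arXiv:2211.04546.

\bibitem{BM}
F.~Vissani, arXiv:hep-ph/9708483;
V.~Barger, S.~Pakvasa, T.~J.~Weiler and K.~Whisnant, \emph{Phys. Lett. B} \textbf{437}, 107 (1998).

\bibitem{QLC}
M.~Raidal, \emph{Phys. Rev. Lett.} \textbf{93}, 161801 (2004);
H.~Minakata and A.~Yu.~Smirnov, \emph{Phys. Rev. D} \textbf{70}, 073009 (2004).

\bibitem{AFM}
G.~Altarelli, F.~Feruglio and L.~Merlo, \emph{JHEP} \textbf{0905}, 020 (2009).

\bibitem{Merlo}
L.~Merlo, arXiv:0910.2810.

\bibitem{CL}
P.~H.~Frampton, S.~T.~Petcov and W.~Rodejohann, \emph{Nucl. Phys. B} \textbf{687}, 31 (2004);
G.~Altarelli, F.~Feruglio and I.~Masina, \emph{Nucl. Phys. B} \textbf{689}, 157 (2004);
S.~Antusch and S.~F.~King, \emph{Phys. Lett. B} \textbf{631}, 42 (2005);
S.~T.~Petcov, \emph{Nucl. Phys. B} \textbf{892}, 400 (2015).

\bibitem{CLnew}
A.~Giarnetti, S.~Marciano and D.~Meloni, arXiv:2603.29876;
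P.~B.~Denton, J.~Gehrlein and H.~Truelson, arXiv:2606.05291.

\bibitem{GST}
R.~Gatto, G.~Sartori and M.~Tonin, \emph{Phys. Lett. B} \textbf{28}, 128 (1968).

\bibitem{AF}
G.~Altarelli and F.~Feruglio, \emph{Nucl. Phys. B} \textbf{741}, 215 (2006).

\bibitem{AKLS}
S.~Antusch, S.~F.~King, C.~Luhn and M.~Spinrath, \emph{Nucl. Phys. B} \textbf{850}, 477 (2011).

\bibitem{FN}
C.~D.~Froggatt and H.~B.~Nielsen, \emph{Nucl. Phys. B} \textbf{147}, 277 (1979).

\bibitem{UV}
I.~de~Medeiros Varzielas and L.~Merlo, \emph{JHEP} \textbf{1102}, 062 (2011).

\bibitem{Kahler}
M.-C.~Chen, M.~Fallbacher, M.~Ratz and C.~Staudt, \emph{Phys. Lett. B} \textbf{718}, 516 (2012).

\bibitem{Masses}
Z.-z.~Xing, H.~Zhang and S.~Zhou, arXiv:0712.1419;
S.~Antusch and V.~Maurer, \emph{JHEP} \textbf{1311}, 115 (2013).

\bibitem{NuFIT}
I.~Esteban \emph{et al.}, \emph{JHEP} \textbf{2412}, 216 (2024), and NuFIT 6.1, with Super-Kamiokande atmospheric data, as quoted in ref.~\cite{KK}.

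\bibitem{DESI}
W.~Elbers \emph{et al.} (DESI Collaboration), arXiv:2503.14744.

\bibitem{JUNO}
JUNO Collaboration, arXiv:2204.13249.

\end{thebibliography}

\end{document}
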